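\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Rea}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Tail and moment bounds via a single union bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a half-page proof of Dirksen's generic chaining bounds for the moments
and the tail of the supremum of a $\psi_\al$ process. Both are read off from one
pathwise inequality, which involves a single random variable with a standard
exponential tail. No auxiliary results are needed, and the constants improve.
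The same argument treats mixed tail processes without partitions. As an
application we obtain short proofs of Dirksen's bounds for averages of squares
and for second order chaos processes.
\end{abstract}

\maketitle

\section{Introduction}

Talagrand's generic chaining \cite{Tal05} bounds the expected supremum of a
stochastic process by a $\ga$-functional of its index set. Dirksen \cite{Dir15}
showed that the method also controls every moment of the supremum, and hence its
upper tail. The aim of this note is to give a simpler proof of his main theorem,
\cite[Theorem 3.2]{Dir15}.

The idea is easy to describe for a process $(X_t)_{t\in T}$ with subgaussian
increments with respect to a metric $d$. A link $(s,t)$ at level $n$ of the
chain typically satisfies $|X_s-X_t|^2\leq 2^{n+1}d(s,t)^2$. Let $Z$ be the
smallest amount that must be added to $2^{n+1}$ to make this true for all links
at all levels. A union bound gives $\bP(Z>z)\leq e^{-z}$. At the levels with
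$2^n>p$ we have $Z\leq 2^nZ/p$, so that, with $l=\lfloor\log_2p\rfloor$,
\[
\sup_{t\in T}|X_t-X_{t_0}|\leq \max_{s\in T_l}|X_s-X_{t_0}|
 +(1+\sqrt2)\sqrt{2+Z/p}\;\ga_{2,p}(T,d).
\]
Here $T_l$ is the $l$-th net and $\ga_{2,p}$ is the truncated
$\ga_2$-functional. Restricting to the event $\{Z\leq p/2\}$ gives the tail
bound. Taking $L^p$-norms gives the moment bound, because $(1+x/p)^p\leq e^x$.

The gain is that one no longer travels back and forth between tails and moments.
In \cite{Dir15}, a union bound produces a tail estimate depending on $p$ and
$\al$ (Lemma A.4), which is integrated by comparison with Gaussian moments
(Lemma A.5). The tails of the increments are then turned into moments by
Stirling's formula (Lemma A.2), and the result is turned back into a tail
(Lemma A.1). In their place we sum one geometric series and use
$\E e^{Z/2}\leq2$. Neither computation involves $p$ or $\al$, and no moment of
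an increment is ever estimated. For $\al=2$ the constants $86$ and $9$ of
\cite[Remark 3.3]{Dir15} drop to $8.4$ and $2.2$.

The main theorem is proved in Section~\ref{sec:main} as Theorem~\ref{thm:main}.
The rest of the note shows that this proof also replaces the other three
chaining arguments of \cite{Dir15}. Theorem~\ref{thm:mixed} concerns mixed
tails; its proof avoids the equivalence between the net and partition
definitions of the $\ga$-functionals. Section~\ref{sec:quad} treats averages of
squares and chaos processes. It requires only the Bernstein and Hanson--Wright
inequalities, and dispenses with the additional decoupling, symmetrization and
contraction steps of \cite[Section 6]{Dir15}.

Let us finally say what is taken from earlier work. The chain itself is the
standard one. Starting it at level $\log_2p$, and bounding the initial term by
counting, is due to Lata{\l}a \cite[proof of Theorem 3.1]{Lat11} and Dirksen;
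see also \cite{Men16}. Lata{\l}a's argument is the shortest earlier route to the
moment bound that we know. It takes the moments of the increments as input,
passes to tails by Chebyshev's inequality and integrates, so it still needs four
conversions to lead from the tails of the increments to the tail of the
supremum. Talagrand \cite[Theorem 2.2.27]{Tal14} proved the tail bound for
$\al=2$ in a different way. Union bounds with an additive deviation parameter
are common, see for example \cite{GeL13}, and the control of all increments by
one random variable goes back to Garsia, Rodemich and Rumsey \cite{GRR70}.
Closest to our argument is the work of Bednorz
\cite[Propositions 1 and 3]{Bed14}. He obtains pathwise chaining inequalities
from a weighted Orlicz sum, chaining along a subsequence of levels chosen
separately for each $t$. He also notes that the coefficient of the random term
is dominated by a rescaled tail of the chaining sum. We use this domination from
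the start, which makes the subsequences unnecessary, and observe that the
resulting factor $2+Z/p$ yields the moment bound as well. Pointwise tail bounds
for several metrics were recently proved by Hu and Simchi-Levi \cite{HuS26},
using common refinements of partitions.

\section{Preliminaries}

Processes take values in a normed space. As in \cite{Dir15}, the index set $T$
is finite; for infinite sets see Remark~\ref{rem:after}. For a semi-metric $d$
on $T$ we write $\Delta_d(T)$ for the diameter and
$d(t,S)=\min_{s\in S}d(t,s)$. Let $0<\al<\infty$. A process $(X_t)_{t\in T}$ is
\emph{$\psi_\al$ with respect to $d$} if
\begin{equation}\label{eq:psi}
\bP\big(\|X_s-X_t\|>v^{1/\al}d(s,t)\big)\leq2e^{-v}
\qquad(s,t\in T,\ v\geq0).
\end{equation}
If $d(s,t)=0$, this forces $X_s=X_t$ outside a null set, which we discard.

A sequence $(T_n)_{n\geq0}$ of nonempty subsets of $T$ is \emph{admissible} if
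$|T_0|=1$ and $|T_n|\leq2^{2^n}$. For $1\leq p<\infty$ put
$l=\lfloor\log_2p\rfloor$, so that $2^l\leq p<2^{l+1}$, and define
\[
\ga_{\al,p}(T,d)=\inf_{(T_n)\text{ admissible}}\ \sup_{t\in T}\
\sum_{n\geq l}2^{n/\al}d(t,T_n).
\]
Talagrand's functional is $\ga_\al=\ga_{\al,1}$, and $\ga_{\al,p}\leq\ga_\al$.
Nothing is lost by taking $T_n=T$ as soon as the cardinality constraint permits.
There are finitely many such sequences, so one of them attains the infimum. We
call it \emph{optimal}.

We write $\|Y\|_{L^p}=(\E\|Y\|^p)^{1/p}$. The notation $A\lesssim B$ means that
$A\leq CB$ for a universal constant $C$.

\section{Suprema of processes with $\psi_\al$ or mixed tail increments}
\label{sec:main}

The following is \cite[Theorem 3.2]{Dir15}, with the explicit constants
\[
C_\al=2(1+2^{1/\al})(2+2/\al)^{1/\al},\qquad D_\al=(4+1/\al)^{1/\al}.
\]

\begin{theorem}\label{thm:main}
Let $0<\al<\infty$, let $(X_t)_{t\in T}$ be $\psi_\al$ with respect to $d$, fix
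$t_0\in T$ and set $M=\sup_{t\in T}\|X_t-X_{t_0}\|$. For every $1\leq p<\infty$,
\begin{equation}\label{eq:moment}
\|M\|_{L^p}\leq C_\al\ga_{\al,p}(T,d)+2\sup_{t\in T}\|X_t-X_{t_0}\|_{L^p},
\end{equation}
and for every $u\geq1$,
\begin{equation}\label{eq:tail}
\bP\big(M>C_\al\ga_\al(T,d)+uD_\al\Delta_d(T)\big)\leq\exp(-u^\al/\al).
\end{equation}
\end{theorem}

\begin{remark}
In \cite{Dir15} the events in \eqref{eq:psi} and \eqref{eq:tail} are written
with $\geq$, and the threshold in \eqref{eq:tail} carries an extra factor
$e^{1/\al}$. Our hypothesis is therefore weaker. Our conclusion is stronger,
apart from the degenerate case $\Delta_d(T)=0$, in which $M=0$ and the event has
to be written with a strict inequality.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $p\geq1$ and an optimal sequence $(T_n)$ for $\ga_{\al,p}(T,d)$. Let
$\pi_n(t)$ be a point of $T_n$ nearest to $t$, with $\pi_n(t)=t$ once $T_n=T$.
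Let $Z$ be the smallest $z\geq0$ such that
\begin{equation}\label{eq:Z}
\|X_s-X_t\|\leq(2^{n+1}+z)^{1/\al}d(s,t)
\quad\text{for all }n\geq1,\ s\in T_{n-1},\ t\in T_n\cup\{t_0\}.
\end{equation}
Level $n$ has at most $2^{2^{n-1}}(2^{2^n}+1)\leq2^{2^{n+1}}$ pairs. Since
$2^{n+1}\geq4n$ and $(2/e)^4<1/3$, the union bound and \eqref{eq:psi} give
\begin{equation}\label{eq:union}
\bP(Z>z)\leq2e^{-z}\sum_{n\geq1}(2/e)^{2^{n+1}}
\leq2e^{-z}\sum_{n\geq1}3^{-n}=e^{-z}\qquad(z\geq0).
\end{equation}
If $n>l$, then $2^n>p$ and so $2^{n+1}+Z\leq2^n(2+Z/p)$. Summing \eqref{eq:Z}
along the chain $\pi_l(t),\pi_{l+1}(t),\ldots,t$, we obtain for every $t\in T$
\begin{equation}\label{eq:path}
\begin{split}
\|X_t-X_{\pi_l(t)}\|
&\leq(2+Z/p)^{1/\al}\sum_{n>l}2^{n/\al}\big(d(t,T_n)+d(t,T_{n-1})\big)\\
&\leq(2+Z/p)^{1/\al}(1+2^{1/\al})\ga_{\al,p}(T,d)=:R.
\end{split}
\end{equation}
Hence $M\leq M_l+R$, where $M_l=\max_{s\in T_l}\|X_s-X_{t_0}\|$.

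\emph{Tail bound.} By \eqref{eq:Z} with $n=l+1$ and $t=t_0$, we have
$M_l\leq(4p+Z)^{1/\al}\Delta_d(T)$. Choose $p=u^\al$. On the event
$\{Z\leq p/\al\}$ we get $M_l\leq uD_\al\Delta_d(T)$ and
$R\leq C_\al\ga_\al(T,d)$. Thus \eqref{eq:tail} follows from \eqref{eq:union}.

\emph{Moment bound.} By \eqref{eq:union}, $Z$ is stochastically dominated by a
standard exponential variable, so $\E e^{Z/2}\leq2$. As
$2+x\leq(2+2/\al)(1+\al x/2)\leq(2+2/\al)e^{\al x/2}$ for $x\geq0$,
\begin{equation}\label{eq:exp}
\big\|(2+Z/p)^{1/\al}\big\|_{L^p}
\leq(2+2/\al)^{1/\al}\big(\E e^{Z/2}\big)^{1/p}\leq2(2+2/\al)^{1/\al}.
\end{equation}
That is, $\|R\|_{L^p}\leq C_\al\ga_{\al,p}(T,d)$. Finally, $|T_l|\leq2^p$ gives
$\E M_l^p\leq2^p\sup_t\E\|X_t-X_{t_0}\|^p$, and \eqref{eq:moment} follows.
\end{proof}

\begin{remark}\label{rem:after}
(i) For infinite $T$, the bounds hold for the supremum over any finite subset,
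as in \cite[Remark 3.1]{Dir15}. Indeed, we may assume
$\ga_{\al,p}(T,d)<\infty$ and use a sequence within $\varepsilon$ of the
infimum. Only countably many pairs occur in \eqref{eq:Z}, so \eqref{eq:union} is
unchanged. Since $d(t,T_n)\to0$, we have $X_{\pi_n(t)}\to X_t$ in probability.
Hence, for each $t$, \eqref{eq:path} holds almost surely with
$\ga_{\al,p}+\varepsilon$ in place of $\ga_{\al,p}$. Conclude as before and let
$\varepsilon\to0$.

(ii) Taking $p=\varepsilon z$ in the proof shows that for $\varepsilon>0$ and
$z\geq1/\varepsilon$,
\[
\bP\Big(M>(1+2^{1/\al})(2+1/\varepsilon)^{1/\al}\ga_\al(T,d)
+\big((1+4\varepsilon)z\big)^{1/\al}\Delta_d(T)\Big)\leq e^{-z}.
\]
The factor $1+4\varepsilon$ cannot be replaced by a number below $1$, even when
$|T|=2$.
\end{remark}

Now let $d_1,d_2$ be semi-metrics on $T$ and put $\rho_v=vd_1+\sqrt v\,d_2$. A
process has a \emph{mixed tail} with respect to $(d_1,d_2)$ if
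\[
\bP\big(\|X_s-X_t\|>\rho_v(s,t)\big)\leq2e^{-v}\qquad(s,t\in T,\ v\geq0).
\]
The next result is \cite[Theorem 3.5]{Dir15}. The only additional task is to
find one admissible sequence that serves both metrics. This is usually done by
intersecting partitions \cite[Theorem 1.2.7]{Tal05}. Instead, we project the
product of two nets onto the diagonal of $T\times T$.

\begin{theorem}\label{thm:mixed}
Let $(X_t)_{t\in T}$ have a mixed tail, let $M$ be as above and set
$\Gamma=\ga_1(T,d_1)+\ga_2(T,d_2)$. For all $1\leq p<\infty$ and $u\geq1$,
\begin{gather*}
\|M\|_{L^p}\leq192\,\Gamma+2\sup_{t\in T}\|X_t-X_{t_0}\|_{L^p},\\
\bP\big(M>72\,\Gamma+\sqrt{5u}\,\Delta_{d_2}(T)+5u\,\Delta_{d_1}(T)\big)
\leq e^{-u}.
\end{gather*}
\end{theorem}

\begin{proof}
For $j=1,2$ let $(T_n^j)$ be optimal for $\ga_j(T,d_j)$. For $n\geq1$ and each
$(x,y)\in T^1_{n-1}\times T^2_{n-1}$, choose a minimizer $c_{x,y}\in T$ of
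\[
f_{x,y}(t)=2^nd_1(t,x)+2^{n/2}d_2(t,y),
\]
and let $T_n$ be the set of these minimizers. Then $|T_n|\leq2^{2^n}$ and
$|T_1|=1$, so we may put $T_0=T_1$. For all large $n$ we replace $T_n$ by $T$.
The triangle inequality gives
$\rho_{2^n}(t,c_{x,y})\leq f_{x,y}(t)+f_{x,y}(c_{x,y})\leq2f_{x,y}(t)$, whence
\[
\rho_{2^n}(t,T_n)\leq2\big(2^nd_1(t,T^1_{n-1})+2^{n/2}d_2(t,T^2_{n-1})\big).
\]
The sum over $n\geq1$ is at most $4\Gamma$. Since
$\rho_1(t,T_0)\leq\rho_2(t,T_1)$, it follows that
$\sum_{n\geq0}\rho_{2^n}(t,T_n)\leq8\Gamma$.

Let $\pi_n(t)$ be a $\rho_{2^n}$-nearest point to $t$ in $T_n$. Define $Z$ by
\eqref{eq:Z}, with $\rho_{2^{n+1}+z}(s,t)$ on the right. Then \eqref{eq:union}
holds as before. As $\rho_{\lambda v}\leq\lambda\rho_v$ for $\lambda\geq1$,
\[
\|X_t-X_{\pi_l(t)}\|
\leq(2+Z/p)\sum_{n>l}\big(\rho_{2^n}(t,T_n)+2\rho_{2^{n-1}}(t,T_{n-1})\big).
\]
Thus $M\leq M_l+24(2+Z/p)\Gamma$. The moment bound follows from
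$|T_l|\leq2^p$ and from $\|2+Z/p\|_{L^p}\leq8$, which is \eqref{eq:exp} with
$\al=1$. For the tail bound, take $p=u$ and note that
$M_l\leq\max_s\rho_{5u}(s,t_0)$ on the event $\{Z\leq u\}$.
\end{proof}

\section{Suprema of quadratic processes}\label{sec:quad}

Recall that $\|Y\|_{\psi_\al}=\inf\{c>0:\E\exp(|Y/c|^\al)\leq2\}$. One has
$\E Y^2\leq\|Y\|_{\psi_2}^2$ and
$\|YY'\|_{\psi_1}\leq\|Y\|_{\psi_2}\|Y'\|_{\psi_2}$.

The two processes considered in this section become subgaussian after division
by a single random variable, so \eqref{eq:path} applies to them directly. This
is similar in spirit to \cite{LMPV17}, where a square root is taken to obtain
subgaussian increments. The absorption of $\sqrt M$ in the next proof is a
pathwise form of the quadratic inequalities in \cite{Dir15,KMR14}.

\begin{lemma}\label{lem:quad}
Let $(Q_t)_{t\in T}$ be a real-valued process, $M=\sup_{t\in T}|Q_t|$ and
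$a_1,a_2,b>0$. Suppose that for all $s,t\in T$ and $v>0$,
\begin{align}
\bP\big(|Q_t|>a_2\sqrt v+a_1v\big)&\leq2e^{-v},\label{eq:one}\\
\bP\big(|Q_s-Q_t|>\sqrt v\,d(s,t)(\sqrt M+b)\big)&\leq4e^{-v}.\label{eq:two}
\end{align}
Then for $1\leq p<\infty$,
\[
\|M\|_{L^p}\lesssim\ga_{2,p}^2(T,d)+b\,\ga_{2,p}(T,d)+a_2\sqrt p+a_1p.
\]
\end{lemma}

\begin{proof}
Since $\min(1,4e^{-2v})\leq2e^{-v}$, the process $Q_t/(\sqrt M+b)$ is $\psi_2$
with respect to $\sqrt2\,d$. Apply \eqref{eq:path} to it and put
$M_l=\max_{s\in T_l}|Q_s|$. We get $M\leq M_l+R(\sqrt M+b)$, and
$R\sqrt M\leq(R^2+M)/2$ turns this into
\[
M\leq2M_l+R^2+2bR.
\]
By \eqref{eq:exp} with $\al=1$, we have
$\|R\|_{L^p}^2\leq\|R^2\|_{L^p}\lesssim\ga_{2,p}^2(T,d)$. Let $Z'$ be the
smallest $z\geq0$ with $M_l\leq a_2\sqrt{2p+z}+a_1(2p+z)$. By \eqref{eq:one},
$\bP(Z'>z)\leq2^{p+1}e^{-2p-z}\leq e^{-z}$. Since
$M_l\leq(2+Z'/p)(a_2\sqrt p+a_1p)$, applying \eqref{eq:exp} to $Z'$ finishes the
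proof.
\end{proof}

We state only the moment bounds below. The corresponding tail bounds of
\cite{Dir15} follow from Markov's inequality,
$\bP(M>e\|M\|_{L^u})\leq e^{-u}$.

\subsection{Averages of squares}
We use Bernstein's inequality \cite[Theorem 2.10]{BLM13}: if $Y_1,\ldots,Y_m$
are independent real random variables such that
\begin{equation}\label{eq:Bcond}
\frac1m\sum_{i=1}^m\E|Y_i-\E Y_i|^q\leq\frac{q!}2\sigma^2K^{q-2}
\qquad(q=2,3,\ldots),
\end{equation}
then for $v>0$,
\begin{equation}\label{eq:Bern}
\bP\Big(\Big|\frac1m\sum_{i=1}^m(Y_i-\E Y_i)\Big|
>\sigma\sqrt{\frac{2v}m}+\frac{Kv}m\Big)\leq2e^{-v}.
\end{equation}
Condition \eqref{eq:Bcond} always holds with
$\sigma=K=3\max_i\|Y_i\|_{\psi_1}$. The next result is
\cite[Theorem 5.5]{Dir15}, which refines \cite{MPT07}.

\begin{theorem}
Let $(X_{t,i})_{t\in T}$, $1\leq i\leq m$, be independent real-valued processes
with $b=\max_{t,i}\|X_{t,i}\|_{\psi_2}<\infty$. Set
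$d_{\psi_2}(s,t)=\max_i\|X_{s,i}-X_{t,i}\|_{\psi_2}$ and
$Q_t=\frac1m\sum_i(X_{t,i}^2-\E X_{t,i}^2)$. Suppose that $\sigma,K>0$ satisfy
\eqref{eq:Bcond} with $Y_i=X_{t,i}^2$ for every $t$. Then for $1\leq p<\infty$,
\[
\Big\|\sup_{t\in T}|Q_t|\Big\|_{L^p}\lesssim
\frac{\ga_{2,p}^2(T,d_{\psi_2})}m+\frac{b\,\ga_{2,p}(T,d_{\psi_2})}{\sqrt m}
+\sigma\sqrt{\frac pm}+\frac{Kp}m.
\]
\end{theorem}

\begin{proof}
We may assume $b>0$. Condition \eqref{eq:one} is \eqref{eq:Bern}, so it suffices
to verify \eqref{eq:two} with $d$ a universal multiple of $d_{\psi_2}/\sqrt m$.
Equip $\R^m$ with the inner product $\langle x,y\rangle=\frac1m\sum_ix_iy_i$ and
its norm $|\cdot|$. Put $U=X_s-X_t$, $V=X_s+X_t$ and $\delta=d_{\psi_2}(s,t)$,
so that $Q_s-Q_t=\langle U,V\rangle-\E\langle U,V\rangle$.

If $v\leq m$, apply \eqref{eq:Bern} with $\|U_iV_i\|_{\psi_1}\leq2b\delta$. This
gives $|Q_s-Q_t|\lesssim b\delta\sqrt{v/m}$ with probability at least
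$1-2e^{-v}$.

If $v>m$, apply \eqref{eq:Bern} with $\|U_i^2\|_{\psi_1}\leq\delta^2$. This
gives $|U|\lesssim\delta\sqrt{v/m}$ with the same probability. Since
$|X_t|^2\leq M+b^2$ for every $t$, we have $|V|\leq2(\sqrt M+b)$. Moreover,
$|\E\langle U,V\rangle|\leq2b\delta\leq2b\delta\sqrt{v/m}$. By the
Cauchy--Schwarz inequality, $|Q_s-Q_t|\lesssim\delta\sqrt{v/m}\,(\sqrt M+b)$.
\end{proof}

\subsection{Second order chaos}
Let $\xi\in\R^N$ have independent mean-zero coordinates. By homogeneity we
normalize so that $\|\xi_i\|_{\psi_2}\leq1$. Write $\|\cdot\|_{S^q}$ for the
Schatten norms. For a complex $N\times N$ matrix $W$ put
$H(W)=\Rea(\xi^*W\xi-\E\xi^*W\xi)$. The Hanson--Wright inequality
\cite[Theorem 1.1]{RuV13}, applied to the entrywise real part of $W$, states
that for a universal constant $C$ and all $v>0$,
\begin{equation}\label{eq:HW}
\bP\big(|H(W)|>C(\sqrt v\,\|W\|_{S^2}+v\|W\|_{S^\infty})\big)\leq2e^{-v}.
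\end{equation}
Our last result is \cite[Theorem 6.5]{Dir15}, which refines \cite{KMR14}. The
proof separates the $v$ largest singular values from the others, much as one
separates the largest coefficients of a Rademacher sum \cite{Mon90,Men16}.

\begin{theorem}
Let $\cA$ be a finite set of complex $m\times N$ matrices. Set
$\bar\Delta_q=\max_{A\in\cA}\|A\|_{S^q}$, $d_\infty(A,B)=\|A-B\|_{S^\infty}$ and
$Q_A=\|A\xi\|_2^2-\E\|A\xi\|_2^2$. Then for $1\leq p<\infty$,
\[
\Big\|\sup_{A\in\cA}|Q_A|\Big\|_{L^p}\lesssim
\ga_{2,p}^2(\cA,d_\infty)+\bar\Delta_2\,\ga_{2,p}(\cA,d_\infty)
+\sqrt p\,\bar\Delta_4^2+p\,\bar\Delta_\infty^2.
\]
\end{theorem}

\begin{proof}
We may assume $b:=\bar\Delta_2>0$. Taking $W=A^*A$ in \eqref{eq:HW} gives
\eqref{eq:one} with $a_2=C\bar\Delta_4^2$ and $a_1=C\bar\Delta_\infty^2$. It
remains to verify \eqref{eq:two} with $d$ a universal multiple of $d_\infty$.

Fix $A,B\in\cA$ and $v>0$, and put $U=A-B$, $V=A+B$ and
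$\delta=\|U\|_{S^\infty}$. Let $P$ be the orthogonal projection onto the span of
the left singular vectors of $V$ whose singular values exceed $2b/\sqrt v$.
Since $\|V\|_{S^2}\leq2b$, the rank of $P$ is at most $v$. We have
\[
Q_A-Q_B=H\big(U^*(I-P)V\big)+H(U^*PV).
\]
The matrix $U^*(I-P)V$ has $S^2$-norm at most $2b\delta$ and $S^\infty$-norm at
most $2b\delta/\sqrt v$. By \eqref{eq:HW},
$|H(U^*(I-P)V)|\lesssim\sqrt v\,b\delta$ with probability at least $1-2e^{-v}$.

The matrix $U^*PU$ has rank at most $v$ and $S^\infty$-norm at most $\delta^2$.
Hence $\E\|PU\xi\|_2^2\leq v\delta^2$, and \eqref{eq:HW} gives
$\|PU\xi\|_2^2\lesssim v\delta^2$ with probability at least $1-2e^{-v}$. We also
have $\E\|V\xi\|_2^2\leq4b^2$ and $\|V\xi\|_2\leq2(\sqrt M+b)$. On this second
event, the Cauchy--Schwarz inequality yields
\[
|H(U^*PV)|\leq\|PU\xi\|_2\|V\xi\|_2+2\sqrt v\,b\delta
\lesssim\sqrt v\,\delta(\sqrt M+b).
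\]
Together, the two estimates give \eqref{eq:two}.
\end{proof}

\end{document}
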